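\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{An elementary proof of the random periodic sampling theorem
for shift-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antezana, Carbajal and Romero showed that, for a shift-invariant space with
$k$ suitable generators, about $k\log k$ random translates of the integer
lattice form a sampling set with nearly equal stability bounds. We give a
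short and self-contained proof of their theorem, including its explicit
constants. The original argument combines the Gramian theory of frames of
translates, the matrix Bernstein inequality and a net in the frequency domain.
Ours uses none of the three. Parseval's identity turns the sampling sum into a
quadratic form, the differential inequality $g''\le g'$ controls the effect of
each new translate, and one application of Markov's inequality to an integral
treats all frequencies together. With the original number of samples, the
bound on the probability of failure improves from $\eps$ to $\eps^2/(2k)$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{signal} whose Fourier transform
$\hat f(\w)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\w\rangle}\,dx$ vanishes outside
the cube
\[
Q:=[-1/2,1/2]^d
\]
has the same energy as its sequence of samples on $\Z^d$. A basic task of
sampling theory is to find substitutes for this Nyquist--Shannon identity in
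the other \emph{Paley--Wiener spaces}
\[
PW_\Omega=\{f\in L^2(\R^d):\hat f=0\text{ a.e.\ outside }\Omega\},
\]
and, beyond them, in spaces generated by the integer translates of finitely
many functions.

Suppose, for instance, that $\Omega$ consists of $k$ integer translates of $Q$.
By Landau's theorem \cite{La67}, stable sampling requires density at least $k$.
This density is attained by \emph{periodic sets}
\[
\Lambda=\{x_1,\dots,x_m\}+\Z^d
\]
with $m=k$ and generic offsets $x_r$ (see \cite{Ko15}), but genericity says
nothing about the size of the stability bounds. Antezana, Carbajal and Romero
\cite{ACR} proved that $m\approx k\log k$ independent uniform offsets give,
with high probability, bounds whose ratio is close to $1$. Their theorem also
applies to generators that are not bandlimited. In that generality one has to
control a continuum of random $k\times k$ matrices, one for each frequency in
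$Q$.

This note proves their theorem from first principles. Two observations shorten
the argument. First, each offset contributes a matrix of rank one, and along a
rank-one direction the trace of the matrix exponential can be estimated by the
scalar H\"older inequality. Second, if sampling fails, then the random matrices
are far from the identity on a whole cube of frequencies, so the failure is
detected by an integral over $Q$.

\section{Results and context}

\subsection{Results}

The \emph{Zak transform} of a function $F$ is
\[
Z_F(y,\xi)=\sum_{\ell\in\Z^d}F(y+\ell)\,e^{-2\pi i\langle\ell,\xi\rangle}.
\]
The following statement is \cite[Theorem II.1]{ACR}, supplemented by the
sharper estimate \eqref{eq:failure}.

\begin{theo}\label{thm:main}
Let $\phi_1,\dots,\phi_k\in L^2(\R^d)$ be such that the functions
$\phi_j(\cdot-\ell)$, $1\le j\le k$, $\ell\in\Z^d$, form an orthonormal system,
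and let $V$ be its closed linear span. Suppose that:
\begin{enumerate}
\item\label{c:mod}
$\phi_j=e^{2\pi i\langle\ell_j,\cdot\rangle}\psi_j$ for some $\ell_j\in\Z^d$ and
$\psi_j\in L^2(\R^d)$, $j=1,\dots,k$;
\item\label{c:time}
$\displaystyle\max_j\,\sup_{x\in Q}\sum_{\ell\in\Z^d}|\psi_j(x+\ell)|^2<\infty$;
\item\label{c:freq}
$\displaystyle C:=\max_j\,\esssup_{\w\in Q}
\sum_{\ell\in\Z^d}|\hat\psi_j(\w+\ell)|<\infty$;
\item\label{c:lip}
$\displaystyle K:=\esssup_{\w,\w'\in Q,\ \w\ne\w'}\ \max_j\,\sup_{x\in Q}
\frac{|Z_{\hat\psi_j}(\w,x)-Z_{\hat\psi_j}(\w',x)|}{\|\w-\w'\|_\infty}<\infty$.
\end{enumerate}
Then $V$ is a reproducing kernel Hilbert space of continuous functions. If
$0<\alpha<1$ and $x_1,\dots,x_m$ are independent and uniformly distributed in
$Q$, then the statement
\begin{equation}\label{eq:sampling}
m(1-\alpha)\|f\|^2\le\sum_{r=1}^m\sum_{\ell\in\Z^d}|f(x_r+\ell)|^2
\le m(1+\alpha)\|f\|^2\qquad\text{for all }f\in V
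\end{equation}
fails with probability at most
\begin{equation}\label{eq:failure}
2k\,\max\Big\{1,\frac{8kCK}{\alpha}\Big\}^{d}\,
\exp\Big(-\frac{\alpha^2m}{5kC^2}\Big).
\end{equation}
In particular, given $\eps>0$, \eqref{eq:sampling} holds with probability at
least $1-\eps$ whenever
\begin{equation}\label{eq:m}
m\ge10\cdot\frac{C^2}{\alpha^2}\cdot k\cdot
\log\bigg(\frac{2k}{\eps}\Big(\frac{2kCK}{\alpha}+1\Big)^d\bigg).
\end{equation}
\end{theo}

Condition \ref{c:time} is listed to match \cite{ACR} and is never used below.
For $\eps<1$, the proof shows that under \eqref{eq:m} the probability of
failure is at most $\eps^2/(2k)$.

Specializing to bandlimited generators, we recover
\cite[Corollary II.2 and Theorem II.3]{ACR}, with the constant $5$ in place of
$10$. A union of $k$ cubes corresponds to $N=1$ and $Q_1=Q$.

\begin{coro}\label{coro:PW}
Let $\Omega=\bigcup_{n=1}^N(Q_n+B_n)$, where $Q_1,\dots,Q_N\subseteq Q$ are
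disjoint measurable sets and each $B_n\subset\Z^d$ has at most $k$ elements.
Let $\alpha$, $\eps$ and $x_1,\dots,x_m$ be as above. If
\[
m\ge\frac{5}{\alpha^2}\cdot k\cdot\log\Big(\frac{2Nk}{\eps}\Big),
\]
then \eqref{eq:sampling} holds for $V=PW_\Omega$ with probability at least
$1-\eps$.
\end{coro}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the corollary
in Section \ref{sec:coro}.

\subsection{Related literature}

The only earlier proof of the theorem that we know is the one in \cite{ACR},
which builds on the work of Bass and Gr\"ochenig on relevant sampling
\cite{BG13}. It has three stages. The problem is reduced to a family of
matrices by means of reproducing kernels, the relation between $Z_f$ and
$Z_{\hat f}$, and the dual Gramian characterization of frames of translates
\cite{RS95}. Each matrix is then estimated through a variance computation and
the matrix Bernstein inequality, whose proof in \cite{Tr12} depends on Lieb's
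concavity theorem. Finally, a union bound is taken over a net of frequencies,
which is perturbed so as to avoid exceptional null sets. Raj and Sivananthan
\cite{RS25} follow a similar plan, with Hoeffding's inequality and a net, for a
scalar problem on Gabor frames. We keep from \cite{ACR} the random matrices
themselves, together with their size and Lipschitz bounds, and replace each of
the three stages by a direct computation.

These computations have classical antecedents. Describing a shift-invariant
space by the Fourier series of its coefficients, as in Proposition
\ref{prop:parseval}, is standard; see, e.g., \cite{GP06}. At a fixed frequency
we face a sum of independent isotropic rank-one matrices, as studied by
Rudelson \cite{Ru99} and in \cite{Ol10,CDL13}, and we follow Ahlswede and
Winter \cite{AW02} in removing one summand at a time from the trace
exponential. The inequality that does so, Lemma \ref{lem:trace}, is a known
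consequence of the Golden--Thompson inequality; here it is proved directly, by
differentiating twice. Bounds on such second derivatives appear in Nesterov's
work on smoothing \cite{Ne07}, and a different route to matrix concentration
through an elementary trace inequality is developed in \cite{MJCFT14}. Lastly,
the idea of bounding a random supremum by integrating an exponential over a
neighborhood of a large value is due to Salem and Zygmund \cite{SZ54}; see also
\cite[Ch.~6]{Ka85}. No result from any of these works is assumed in what
follows.

\section{Proof of the main theorem}\label{sec:main}

Elements of $\CC^k$ are columns, $|\cdot|$ is their Euclidean norm, and
matrices carry the operator norm. For $x,\w\in Q$, let $v_x(\w)\in\CC^k$ be the
vector whose adjoint $v_x(\w)^*$ has the entries
\[
\sum_{\ell\in\Z^d}\hat\phi_j(\w+\ell)\,e^{2\pi i\langle\ell,x\rangle}
=e^{2\pi i\langle\ell_j,x\rangle}Z_{\hat\psi_j}(\w,-x),\qquad j=1,\dots,k.
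\]
The equality holds because $\hat\phi_j=\hat\psi_j(\cdot-\ell_j)$. On the null
set of $\w$ where one of the sums in Condition \ref{c:freq} exceeds $C$, we put
$v_x(\w)=0$; elsewhere the series converge absolutely. Thus $v$ is jointly
measurable, and Conditions \ref{c:freq} and \ref{c:lip} give, for all $x\in Q$,
\begin{equation}\label{eq:v}
|v_x(\w)|\le\sqrt k\,C,\qquad
|v_x(\w)-v_x(\w')|\le\sqrt k\,K\,\|\w-\w'\|_\infty,
\end{equation}
the second estimate outside a null set of pairs $(\w,\w')$ that does not depend
on $x$.

To $f=\sum_{j,\ell}c_{j,\ell}\,\phi_j(\cdot-\ell)\in V$ we associate the
periodic function $a=(a_1,\dots,a_k)^t$, where
$a_j(\w)=\sum_\ell c_{j,\ell}\,e^{-2\pi i\langle\ell,\w\rangle}$. By
orthonormality, $f\mapsto a$ is a unitary map from $V$ onto $L^2(Q,\CC^k)$.

\begin{prop}\label{prop:parseval}
Every $f\in V$ has a continuous representative, which satisfies
$\sup|f|\le\sqrt k\,C\|f\|$ and
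\begin{equation}\label{eq:parseval}
\sum_{\ell\in\Z^d}|f(x+\ell)|^2=\int_Q|v_x(\w)^*a(\w)|^2\,d\w,\qquad x\in Q.
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\int_Qv_x(\w)v_x(\w)^*\,dx=I\qquad\text{for a.e.\ }\w\in Q.
\end{equation}
\end{prop}

\begin{proof}
We have $\hat f=\sum_ja_j\hat\phi_j$: this is clear for finite sums, and
follows in general by passing to a.e.\ convergent subsequences. By Condition
\ref{c:freq}, $\|\hat f\|_1\le C\sum_j\int_Q|a_j|\le\sqrt k\,C\|f\|$, which
proves the first claim. Splitting the Fourier inversion integral over the
integer translates of $Q$, we get
\[
f(x+\ell)=\int_Q\Big(e^{2\pi i\langle x,\w\rangle}\,v_x(\w)^*a(\w)\Big)
e^{2\pi i\langle\ell,\w\rangle}\,d\w,
\]
so \eqref{eq:parseval} is Parseval's identity for the function in parentheses.

Let $G(\w)$ be the integral in \eqref{eq:mean}. Integrating
\eqref{eq:parseval} over $x\in Q$ yields
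$\int_Qa^*Ga=\|f\|^2=\int_Qa^*a$ for every $a\in L^2(Q,\CC^k)$. The choices
$a=\chi_Eb$, $b\in\CC^k$, show that $\int_E(G-I)=0$ for every measurable
$E\subseteq Q$. Hence $G=I$ a.e.
\end{proof}

The next lemma measures the effect of adding one offset. It holds for both
signs of $t$, and will therefore give both sampling inequalities.

\begin{lemma}\label{lem:trace}
Let $H$ be a Hermitian $k\times k$ matrix and let $u\in\CC^k$ with $|u|\le1$.
Then
\[
\tr e^{H+tuu^*}\le\tr e^H+(e^t-1)\,u^*e^Hu,\qquad t\in\R.
\]
\end{lemma}

\begin{proof}
Put $M=H+tuu^*$ and $g(t)=\tr e^M$. Integrating the derivative of
$s\mapsto e^{sA}e^{(1-s)B}$ gives
$e^A-e^B=\int_0^1e^{sA}(A-B)e^{(1-s)B}\,ds$, and hence
$\frac{d}{dt}e^M=\int_0^1e^{sM}uu^*e^{(1-s)M}\,ds$. Using this formula twice,
\[
g'(t)=u^*e^Mu,\qquad
g''(t)=\int_0^1\big(u^*e^{sM}u\big)\big(u^*e^{(1-s)M}u\big)\,ds.
\]
Let $\lambda_j$ be the eigenvalues of $M$, and $p_j$ the squared moduli of the
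coordinates of $u$ in a corresponding orthonormal eigenbasis. As
$\sum_jp_j\le1$, H\"older's inequality gives
\[
u^*e^{sM}u=\sum_jp_je^{s\lambda_j}\le\Big(\sum_jp_je^{\lambda_j}\Big)^s
=g'(t)^s,\qquad0<s<1.
\]
Therefore $g''\le g'$. So $e^{-t}g'(t)$ is non-increasing, which means that
$z\mapsto g(\log z)$ is concave on $(0,\infty)$. This function lies below its
tangent at $z=1$, that is, $g(t)\le g(0)+(e^t-1)g'(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The reproducing kernel property is the first claim of Proposition
\ref{prop:parseval}. Set
\[
T(\w)=\frac1m\sum_{r=1}^mv_{x_r}(\w)v_{x_r}(\w)^*,\qquad
h(\w)=\|T(\w)-I\|,\qquad\mu=\frac{m}{kC^2}.
\]
By \eqref{eq:parseval}, the double sum in \eqref{eq:sampling} equals
$m\int_Qa^*Ta$, while $\|f\|^2=\int_Qa^*a$. So \eqref{eq:sampling} holds
exactly when $h\le\alpha$ a.e. We show that the random variable
\[
W=\int_Qe^{\alpha\mu h(\w)/2}\,d\w
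\]
has a small mean, and that it is large whenever \eqref{eq:sampling} fails.

\smallskip
\noindent{\bf Step 1}. \emph{(The mean of $W$)}.
Fix $\w$ for which \eqref{eq:mean} holds. The vectors
$u_r=v_{x_r}(\w)/(\sqrt k\,C)$ are independent, with $|u_r|\le1$ and
$\E\,u_ru_r^*=\frac{\mu}{m}I$. For a fixed Hermitian $H$, Lemma
\ref{lem:trace} gives
\[
\E\tr e^{H+tu_ru_r^*}\le\Big(1+\frac{\mu}{m}(e^t-1)\Big)\tr e^H
\le e^{\mu(e^t-1)/m}\,\tr e^H.
\]
Since $\mu T(\w)=\sum_ru_ru_r^*$, integrating out $x_m,\dots,x_1$ in turn gives
$\E\tr e^{t\mu T(\w)}\le k\,e^{\mu(e^t-1)}$. For $|t|\le1/2$ we have
$e^t-1-t\le\frac{t^2}{2}\sum_{n\ge0}6^{-n}=\frac35t^2$, and so
\[
\E\tr e^{t\mu(T(\w)-I)}\le k\,e^{3\mu t^2/5}.
\]
One of the numbers $\pm h(\w)$ is an eigenvalue of $T(\w)-I$. Hence
$e^{\alpha\mu h(\w)/2}$ is at most the sum of the traces above for
$t=\alpha/2$ and $t=-\alpha/2$. Integrating over $\w$,
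\begin{equation}\label{eq:upper}
\E W\le2k\,e^{3\alpha^2\mu/20}.
\end{equation}

\smallskip
\noindent{\bf Step 2}. \emph{(Failure makes $W$ large)}.
From \eqref{eq:v} and $\|vv^*-ww^*\|\le(|v|+|w|)\,|v-w|$ we obtain
\begin{equation}\label{eq:lip}
|h(\w)-h(\w')|\le2kCK\,\|\w-\w'\|_\infty
\qquad\text{for a.e.\ }(\w,\w')\in Q\times Q.
\end{equation}
Let $\delta=1/\max\{1,8kCK/\alpha\}$, so that $\delta\le1$ and
$2kCK\delta\le\alpha/4$. If \eqref{eq:sampling} fails, the set $\{h>\alpha\}$
has positive measure. By Fubini's theorem it contains a point $\w$ for which
\eqref{eq:lip} holds for a.e.\ $\w'$. Take an axis-parallel cube of side
$\delta$ that contains $\w$ and is contained in $Q$. On this cube
$h\ge3\alpha/4$ a.e., and therefore
\begin{equation}\label{eq:lower}
W\ge\delta^d\,e^{3\alpha^2\mu/8}.
\end{equation}

By \eqref{eq:upper} and Markov's inequality, \eqref{eq:lower} has probability
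at most $2k\,\delta^{-d}e^{-9\alpha^2\mu/40}$. As $9/40>1/5$, this proves
\eqref{eq:failure}.

Finally, assume \eqref{eq:m} and $\eps<1$, the case $\eps\ge1$ being trivial.
With $y=2kCK/\alpha$, the quantity in \eqref{eq:failure} is at most
\[
2k\,\max\{1,4y\}^d\,\Big(\frac{\eps}{2k\,(1+y)^d}\Big)^2
\le\frac{\eps^2}{2k}\le\eps,
\]
because $\max\{1,4y\}\le(1+y)^2$.
\end{proof}

\section{Proof of Corollary \ref{coro:PW}}\label{sec:coro}

\begin{proof}
After enlarging $\Omega$, we may assume that every $B_n$ has exactly $k$
elements. The space $PW_{Q+B_n}$ has the form required in Theorem
\ref{thm:main}, with $\{\ell_1,\dots,\ell_k\}=B_n$ and $\hat\psi_j=\chi_Q$. Here
$C=1$, $K=0$, and the sum in Condition \ref{c:time} equals $1$ by Parseval's
identity. By \eqref{eq:failure}, outside an event of probability at most
$2Nk\,e^{-\alpha^2m/(5k)}\le\eps$, the inequalities \eqref{eq:sampling} hold in
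all $N$ of these spaces.

Write $f\in PW_\Omega$ as the orthogonal sum of the functions
$f_n\in PW_{Q+B_n}$ defined by $\hat f_n=\hat f\,\chi_{Q_n+B_n}$. For every $x$,
\[
f_n(x+\ell)=\int_{Q_n}\Big(\sum_{b\in B_n}\hat f(\w+b)\,
e^{2\pi i\langle x,\w+b\rangle}\Big)e^{2\pi i\langle\ell,\w\rangle}\,d\w,
\qquad\ell\in\Z^d.
\]
As the sets $Q_n$ are disjoint, these $N$ sequences are mutually orthogonal in
$\ell^2(\Z^d)$. Adding the sampling inequalities for $f_1,\dots,f_N$ thus gives
those for $f$.
\end{proof}

\section{Conclusion}

The random periodic sampling theorem of \cite{ACR} follows, with its stated
constants, from an upper and a lower estimate for a single exponential
integral. Once the sampling sum has been rewritten by Parseval's identity, the
generators enter only through three properties of the vectors $v_x(\w)$: they
are bounded, isotropic in $x$, and Lipschitz in $\w$. The first two give the
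upper estimate, by way of H\"older's inequality, and the first and third give
the lower one.

\end{document}
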